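# Optimal Ranking from Sparse Comparisons: Locality, Exact Risk and a Linear-Time Algorithm on Every Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider ranking under the Bradley–Terry–Luce (BTL) model when the average number of games per player is bounded. In this regime consistent ranking is generally impossible, and the maximum likelihood estimator (MLE) typically does not exist. We show that the optimal risk can still be attained, to any prescribed additive accuracy, in linear time. The result holds on every comparison graph with the players placed at random, and for every skill vector, whatever its dynamic range. It covers top-$k$ ranking with $k\asymp n$ and full ranking under Kendall's tau. The skills need not be known once the design contains a bounded number of calibration games. The underlying fact is that the posterior distribution of a typical player's rank is nearly determined by the games within a bounded distance of that player. On the Erdős–Rényi graph with bounded average degree, we deduce that belief propagation is optimal, and we obtain the exact asymptotic minimax risk of top-$k$ ranking.

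## 1 Introduction

Suppose $n$ players take part in a small number of games each, and we must name the best $k$ of them or put all of them in order. Some mistakes cannot be avoided. This paper asks how small their proportion can be made, and whether a fast algorithm can reach that limit.

We work with the BTL model [3], in which a player of skill $\theta$ beats a player of skill $\theta'$ with probability $\psi(\theta-\theta')$, where $\psi(t)=1/(1+e^{-t})$. The sharpest theory concerns an Erdős–Rényi comparison graph $\mathcal G(n,p)$ with $L$ games on each edge. Chen, Fan, Ma and Wang [10] found the order of the sample size needed to recover the top $k$ players exactly. Chen, Gao and Zhang [7] introduced the partial recovery problem and found its optimal error exponent. They showed that the MLE attains this exponent, while the spectral method in general does not. Their theorems assume $np/\log n\to\infty$ and a bounded dynamic range. Later work treats full ranking [8] and gives entrywise guarantees for the MLE on general graphs [9, 16, 25].

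These results are sharp when the information per player diverges. In many applications it does not, since adding players to a league does not let anyone play more often. The optimal error is then a constant, and bounds up to constant factors, such as those of [24] for the skills, do not identify the best method. The MLE is not a candidate, because one undefeated player prevents it from existing. The Bayes rule is optimal, but it involves a sum over $n!$ rankings and depends on the unknown skills. Practical systems use message passing instead [4, 18, 23], without a proof of optimality. Three questions arise. What is the optimal risk? Can it be attained efficiently, without knowing the skills? Do the answers require a random graph or a bounded dynamic range?

We answer all three. Fix $d$ and $\epsilon>0$. Take any design with at most $d$ games per player on average, place the players on it at random, and take any skill vector. For large $n$, we prove the following.

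1. An algorithm with running time $C(d,\epsilon)n$ has risk within $\epsilon$ of that of the best procedure with unlimited computation. This holds for top-$k$ ranking with $k\asymp n$ and for Kendall's tau (Theorem 3.2).
2. The algorithm does not need the skills, provided the design contains a certain subgraph whose size is independent of $n$ (Theorem 4.1). Sparse Erdős–Rényi graphs contain it with high probability.
3. For a typical player, the games beyond a distance polynomial in $d/\epsilon$ change the posterior probability of being in the top $k$ by at most $\epsilon$ (Theorem 3.3).

For $\mathcal G(n,p)$ with $np\to\lambda$, it follows that belief propagation is optimal and that the minimax risk of top-$k$ ranking is
$$1-\min_{0\le c\le1}\Big\{c+\frac nk\,\mathbb E(S_\infty-c)_+\Big\}+o(1),$$
uniformly over all skill vectors. Here $S_\infty$ is the posterior probability that the root of a Poisson tree belongs to the top group (Theorems 5.1 and 5.2).

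Locality of this kind is unusual in inference on graphs. El Alaoui and Montanari [12] proved that local algorithms with a little side information are optimal on amenable graphs, and that they can fail on random regular graphs. On sparse random graphs, Montanari [20] related posterior marginals to fixed points of a distributional recursion, and optimality of belief propagation is usually derived from uniqueness of the relevant fixed point. Uniqueness is known for two symmetric communities [21, 26] and can fail for four or more [15]. For ranking, Cantwell and Moore [4] derived the belief propagation equations and gave numerical evidence of their accuracy. We know of no published proof that an efficient ranking method attains the optimal risk at a general bounded degree, even on $\mathcal G(n,p)$ with two skill levels.

Our proof does not use fixed points or any geometry of the graph. Its main step, Proposition 6.1, shows that all near-maximizers of a variational problem for the posterior are close to each other. This step uses two facts: the BTL log-likelihood is supermodular in the skills, and the likelihood sums to one over the outcomes.

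Our guarantees are additive. They complement the exponents of [7], which describe errors tending to zero. The constant $C(d,\epsilon)$ is very large and has not been optimized. On tree-like graphs, belief propagation is the method to use.

Section 2 sets up the problem and defines a posterior sampler. Sections 3, 4 and 5 state the results for general designs, for unknown skills and for the Erdős–Rényi graph. These are proved in Sections 6, 7 and 8. Section 9 proves three technical lemmas.

We write $[n]=\{1,\dots,n\}$ and $a_+=\max(a,0)$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. We use $D(\cdot\|\cdot)$ for Kullback–Leibler divergence, identifying a number in $[0,1]$ with a Bernoulli law, and $\mathrm{Ent}$ for Shannon entropy. Finally, $\chi(t)=\mathbb I\{t>0\}+\frac12\mathbb I\{t=0\}$. Running times count real arithmetic operations and random draws.

## 2 Models and Methods

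**The BTL Model.** A *design* is a loopless multigraph on $[n]$ with $m$ edges, one for each game. The skills form an arbitrary sorted vector $\theta_1^*\ge\dots\ge\theta_n^*$. Player $i$ has rank $r_i^*$, where $r^*$ is a permutation of $[n]$. Given $r^*$, the games are independent, and $i$ beats $j$ with probability $\psi(\theta^*_{r^*_i}-\theta^*_{r^*_j})$. We write $y$ for the vector of outcomes, $d_i$ for the number of games of player $i$, and $N_i$ for the number that $i$ wins.

We take $r^*$ uniformly distributed, which amounts to placing the players on the design at random. This is the average-case design of [22]. On $\mathcal G(n,p)$ it gives the same optimal risk as the worst case over $r^*$ (see Section 5).

**Loss Functions.** For a permutation $\widehat r$, let
$$\mathsf H_k(\widehat r,r^*)=\frac1k\sum_{i}\mathbb I\{\widehat r_i\le k,\ r_i^*>k\},\qquad 
\mathsf K(\widehat r,r^*)=\frac1{n^2}\sum_{i\ne j}\mathbb I\{\widehat r_i<\widehat r_j,\ r_i^*>r_j^*\}.$$
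The first is the normalized Hamming loss of [7], and the second is Kendall's tau. Our benchmarks are
$$\mathcal R_k=\inf_{\widehat r}\mathbb E\,\mathsf H_k(\widehat r,r^*),\qquad \mathcal R_{\mathsf K}=\inf_{\widehat r}\mathbb E\,\mathsf K(\widehat r,r^*).$$
The infima run over all procedures, including those that know $\theta^*$.

**A Working Model.** An integer $b\ge2$ controls the accuracy. Set
$$q=b^3,\qquad M=2b\log b,\qquad R=b^6 .$$
Assume $n\ge q$. The *class* of player $i$ is $z_i=\lceil qr_i^*/n\rceil\in[q]$. Let
$$\Phi=\{\phi\in\mathbb R^q: M\ge\phi_1\ge\dots\ge\phi_q=0\}.$$
For $\phi\in\Phi$, let $Q_\phi(x,y)$ be the joint law in which $x_1,\dots,x_n$ are independent and uniform on $[q]$, and $y$ follows the BTL model with skills $\phi_{x_i}$.

When $\theta^*$ is known, we choose $\phi$ by shortening the long gaps between quantiles:
$$\Omega=\bigcup_{c=1}^b\big[\theta^*_{\lceil cn/b\rceil}-\log b,\ \theta^*_{\lceil cn/b\rceil}+\log b\big],\qquad 
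\phi_a=\mathrm{Leb}\big(\Omega\cap[\theta_n^*,\theta^*_{\lfloor an/q\rfloor}]\big).\tag{1}$$

For $s,s'\in\{2,\dots,q\}$, define
$$J(s,s')=\int_{\phi_s}^{\phi_{s-1}}\!\!\int_{\phi_{s'}}^{\phi_{s'-1}}\psi'(\alpha-\beta)\,d\beta\,d\alpha,\qquad w(s)=\sum_{s'}J(s,s').$$
Then $J$ is symmetric and nonnegative, and $\sum_sw(s)\le M$. We have $\log\psi(\alpha-\beta)=\alpha-\log(e^\alpha+e^\beta)$, and the mixed derivative of this function is $\psi'(\alpha-\beta)$. Therefore
$$\log Q_\phi(x,y)=c_0+\sum_if_i(x_i)+\sum_{\text{games }\{i,j\}}\ \sum_{s,s'}J(s,s')\,\mathbb I\{x_i\ge s\}\,\mathbb I\{x_j\ge s'\},\tag{2}$$
where $c_0$ is a constant and $f_i(a)=N_i\phi_a-d_i\log(e^{\phi_a}+e^{\phi_1})$.

**The Sampler.** Let $\mathcal U$ be the set of vectors with $1=u(1)\ge u(2)\ge\dots\ge u(q)\ge0$. We view $u$ as the tail probabilities of a law on $[q]$, and put $u(q+1)=0$. The mean of a function $f$ under this law is $f[u]=\sum_af(a)(u(a)-u(a+1))$. Define
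$$\|u\|_w^2=\sum_{s=2}^qw(s)u(s)^2,\qquad \Gamma(u,u')(s)=\sum_{s'=2}^qJ(s,s')\,\chi\big(u'(s')-u(s)\big).$$
Dot products run over $s=2,\dots,q$. A *noise array* is $g=(g_1,\dots,g_n)$, where the entries $g_i(a)$, $a\in[q]$, are independent standard Gumbel variables centered to have mean zero.

*Step 1.* Draw a *seed* with the following independent parts:

- noise arrays $g^0,\dots,g^{R-1}$;
- for each $0\le t<R$ and each $i$ with $d_i\ge1$, the opponent $j(i,t)$ in a uniformly chosen game of $i$;
- $T$ uniform on $\{0,\dots,R-1\}$ and $\tau$ uniform on $(0,1)$.

*Step 2.* Define $\mathcal U$-valued functions of an array $g$. Start from $u_i^0(g)=\arg\max_{u\in\mathcal U}(f_i+g_i)[u]$, and let
$$\gamma_i^t(g)=\Gamma\Big(u_i^t(g),\ u^t_{j(i,t)}(g_1,\dots,g_i,g^t_{i+1},\dots,g^t_n)\Big),$$
$$u_i^{t+1}(g)=\arg\max_{u\in\mathcal U}\Big\{(f_i+g_i)[u]+d_i\,\gamma_i^t(g)\cdot u-\frac{d_i\sqrt R}{2}\,\|u-u_i^t(g)\|_w^2\Big\}.\tag{3}$$
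Ties are broken lexicographically. If $d_i=0$, put $u_i^t=u_i^0$.

*Step 3.* Draw a fresh noise array $g$ and output $\widehat X_i=\max\{s: u_i^T(g)(s)\ge\tau\}$ for each $i$.

The functions in Step 2 are evaluated only where they are needed. One evaluation at level $t+1$ uses two evaluations at level $t$ and one concave quadratic program in $q-1$ variables. After counting the wins, the sampler thus solves at most $2^Rn$ programs of fixed size, regardless of the largest degree.

## 3 Results for General Designs

Throughout this section, we assume
$$d\ge1,\qquad m\le dn/2,\qquad n\ge b^4\log(n+1),\tag{4}$$
and we write $\epsilon=(d/b)^{1/4}$. Nothing else is required of the design or of $\theta^*$.

Consider a randomized map from $y$ to $X\in[q]^n$. We call it a *$\delta$-accurate sampler* if, for each $y$, its output can be coupled with a draw $r'$ from the posterior law of $r^*$ so that
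$$\frac1n\sum_{i=1}^n\mathbb E\Big|\frac{X_i}q-\frac{r_i'}n\Big|\le\delta .$$
The expectation includes the randomness of $y$.

**Theorem 3.1.** *Assume (4). For every design and every $\theta^*$, the sampler of Section 2 with the levels (1) is $4\epsilon^2$-accurate.*

To obtain rankings, run a sampler $b$ times independently on the same data, with outputs $X^{(1)},\dots,X^{(b)}$. Let
$$\widehat p_i=\frac1b\sum_{l=1}^b\mathbb I\Big\{\frac{X_i^{(l)}}q\le \frac kn\Big\},\qquad \widehat p_{ij}=\frac1b\sum_{l=1}^b\chi\big(X_i^{(l)}-X_j^{(l)}\big).$$
Let $\widehat r^{\,\mathrm{top}}$ list the players in decreasing order of $\widehat p_i$. Let $\widehat r^{\,\mathrm{full}}$ minimize $\sum_{i,j:\,r_i<r_j}\widehat p_{ij}$ over permutations $r$.

**Theorem 3.2.** *Assume (4). For any $4\epsilon^2$-accurate sampler and any $k\in[n]$,*
$$\mathbb E\,\mathsf H_k(\widehat r^{\,\mathrm{top}},r^*)\le\mathcal R_k+8\epsilon\,\frac nk,\qquad 
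\mathbb E\,\mathsf K(\widehat r^{\,\mathrm{full}},r^*)\le\mathcal R_{\mathsf K}+13\epsilon .$$
*With the sampler of Section 2, both rankings can be computed in time $C(b)(n+m)$.*

The benchmarks are the optimal risks for the given design and the given $\theta^*$. So at any fixed additive accuracy, no instance of sparse BTL ranking has a gap between the statistical limit and what linear time can achieve.

The next result concerns the posterior itself. Let $y_{i,t}$ be the outcomes of the games that involve a player at graph distance less than $t$ from $i$.

**Theorem 3.3.** *Assume (4). For every design, every $\theta^*$, every $k\in[n]$ and every $t\ge b^6$,*
$$\frac1n\sum_{i=1}^n\mathbb E\,\big|\mathbb P(r_i^*\le k\mid y)-\mathbb P(r_i^*\le k\mid y_{i,t})\big|\le14\epsilon .$$

The same radius works for lattices, expanders and graphs with hubs. It also works when the skills are so far apart that the games are almost noiseless.

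## 4 Results for Unknown Skills

So far $\theta^*$ has entered the algorithm only through (1). Some designs carry no information about it. On a perfect matching with one game per pair, for example, the outcomes are independent fair coins for every $\theta^*$. A small subgraph is enough to remove this difficulty.

An *$\ell$-double star* consists of two *centers* who play each other, and $2\ell$ further distinct players, $\ell$ of whom play each center. We call a design *$\ell$-calibrated* if it comes with $\ell$ vertex-disjoint $\ell$-double stars as subgraphs, not necessarily induced. Any design with enough players becomes $\ell$-calibrated after adding $\ell(2\ell+1)$ games.

The *score* of a center is the fraction that it wins of its $\ell$ outer games. Sort the $2\ell$ centers by decreasing score, breaking ties with independent uniform variables. Give the center in position $j$ the label $\lceil qj/(2\ell)\rceil$. Let $\widehat\omega(a,a')$ be the number of central games with winner labeled $a$ and loser labeled $a'$, divided by $2\ell$. Define
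$$\widehat\phi=\arg\max_{\phi\in\Phi\cap(M/\ell)\mathbb Z^q}\ \sum_{a,a'}\widehat\omega(a,a')\log\psi(\phi_a-\phi_{a'}).\tag{5}$$

**Theorem 4.1.** *For every $b\ge2$ there are integers $\ell$ and $n_0$, depending only on $b$, with the following property. Assume (4) and $n\ge n_0$. On every $\ell$-calibrated design and for every $\theta^*$, the sampler of Section 2 with the levels (5) is $4\epsilon^2$-accurate. Hence the bounds of Theorem 3.2 are attained in time $C(b)(n+m)$ without knowledge of $\theta^*$.*

## 5 Results for the Erdős–Rényi Graph

We now take the design of [7]: a graph $A\sim\mathcal G(n,p)$ with $L$ games on each edge. We assume
$$np\to\lambda\in(0,\infty),\qquad L\text{ is fixed},\qquad k\ge\alpha_0n\ \text{ for a constant }\alpha_0>0.\tag{6}$$
The law of $A$ is invariant under relabeling. If a procedure first relabels the players at random, its risk at each fixed $r^*$ equals its average risk. Thus the minimax risk over $r^*$ equals the optimal average risk.

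For $v,v'\in(0,1]$, let $W(v,v')=\psi(\theta^*_{\lceil nv\rceil}-\theta^*_{\lceil nv'\rceil})$. Consider a Galton–Watson tree with root $o$ and Poisson$(\lambda)$ offspring. Give its vertices independent uniform marks $U_i\in(0,1)$. On each edge $\{i,j\}$, play $L$ games, each won by $i$ with probability $W(U_i,U_j)$. Let
$$S_t=\mathbb P\big(U_o\le k/n\mid\text{the tree and the outcomes down to depth }t\big),$$
and let $S_\infty$ be the limit of this bounded martingale. For $t\le\infty$, define
$$\rho_t(\theta^*)=1-\min_{0\le c\le1}\Big\{c+\frac nk\,\mathbb E(S_t-c)_+\Big\}.$$

Belief propagation runs the tree calculation on $A$. If $i$ wins $y_{ij}$ games against $j$, put $\Lambda_{ij}(v,v')=W(v,v')^{y_{ij}}W(v',v)^{L-y_{ij}}$. Starting from $\nu^0_{i\to j}\equiv1$, define probability densities on $(0,1)$ by
$$\nu^{t}_{i\to j}(v)\propto\prod_{l\sim i,\ l\ne j}\int\Lambda_{il}(v,v')\,\nu^{t-1}_{l\to i}(v')\,dv' .$$
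Define $\nu_i^t$ in the same way, with the product over all neighbors of $i$. Let $s_i^t=\int_0^{k/n}\nu_i^t$. Let $\widehat r^{\,t}$ list the players in decreasing order of $s_i^t$, with ties broken at random.

**Theorem 5.1.** *Assume (6). Fix $t\ge64$ and let $\epsilon_t=14\big(L(\lambda+1)/\lfloor t^{1/6}\rfloor\big)^{1/4}$. Uniformly over all $\theta^*$,*
$$\frac1n\sum_{i=1}^n\mathbb E\,\big|s_i^t-\mathbb P(r_i^*\le k\mid A,y)\big|\le\epsilon_t+o(1),\tag{7}$$
*and*
$$\sup_{r^*}\mathbb E_{(\theta^*,r^*)}\mathsf H_k(\widehat r^{\,t},r^*)\le\inf_{\widehat r}\sup_{r^*}\mathbb E_{(\theta^*,r^*)}\mathsf H_k(\widehat r,r^*)+\frac{\epsilon_t}{\alpha_0}+o(1).$$

**Theorem 5.2.** *Assume (6). For any sequence of nonempty sets $\Theta_n$ of sorted vectors,*
$$\inf_{\widehat r}\ \sup_{r^*,\ \theta^*\in\Theta_n}\mathbb E_{(\theta^*,r^*)}\mathsf H_k(\widehat r,r^*)=\sup_{\theta^*\in\Theta_n}\rho_\infty(\theta^*)+o(1).$$
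*Moreover, one sequence of procedures, not depending on $\theta^*$, has risk $\rho_\infty(\theta^*)+o(1)$ uniformly over all $\theta^*$ and $r^*$.*

In particular, $\Theta_n$ may be the space $\Theta(k,\Delta,\kappa)$ of [7], which consists of the sorted vectors with $\theta_k-\theta_{k+1}\ge\Delta$ and $\theta_1-\theta_n\le\kappa$. Both $\Delta$ and $\kappa$ may vary arbitrarily with $n$.

**Example 5.1.** Let the top $k$ skills equal $\Delta$ and the others equal $0$. Put $\eta(j)=2^L\psi(\Delta)^j\psi(-\Delta)^{L-j}$. Then $S_0=k/n$, and Bayes' rule gives the scalar recursion
$$\frac{S_{t+1}}{1-S_{t+1}}=\frac k{n-k}\prod_{j\sim o}\frac{S_t^{(j)}+(1-S_t^{(j)})\,\eta(y_{oj})}{S_t^{(j)}\,\eta(L-y_{oj})+1-S_t^{(j)}},$$
where $S_t^{(j)}$ is computed in the subtree rooted at $j$. By Theorem 5.2, this recursion determines the optimal risk for every $\lambda$, $L$ and $\Delta$.

## 6 Analysis of the Sampler

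### 6.1 Overview of the Techniques

The results of Section 3 follow from one inequality, which allows the data to come from an arbitrary law.

**Proposition 6.1.** *Let $\phi\in\Phi$, and let $P$ be any joint law of $z\in[q]^n$ and the outcomes $y$. Draw $y$ from $P$, and let $\widehat X$ be the output of the sampler with levels $\phi$. For each $y$, one can couple $\widehat X$ with $X^*\sim P(\cdot\mid y)$ so that*
$$\frac1{nq}\sum_{i=1}^n\mathbb E|\widehat X_i-X_i^*|\le\sqrt{\frac2n\Big(D(P\|Q_\phi)+\frac{mM}{\sqrt R}\Big)} .$$

The proof treats sampling as optimization. By an identity of Hazan and Jaakkola [17], a Gibbs sample solves a sequential decision problem with Gumbel rewards. Since (2) is supermodular, the Lovász extension [19, 2] turns this problem into a concave one. The iteration (3) is a stochastic proximal gradient method [11] for the concave problem. Evaluating such iterates recursively along one scenario is a device from multistage stochastic optimization [5, 27].

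These tools produce a solution whose *value* is nearly optimal. In a general spin system, such a solution can lie in a different phase from a true sample. The key step rules this out for posteriors. If two near-optimal solutions were far apart, their maximum and minimum would also be near-optimal, and would have very different average classes. But the prior makes an atypical average class exponentially unlikely. Since the likelihood sums to one, this remains true under the posterior for typical data.

Taking the maximum and minimum of coupled samples is familiar from the four functions theorem [1] and its transport proof [14]. Chatterjee [6] used the related FKG inequality to exclude replica symmetry breaking in the random field Ising model.

### 6.2 Some Technical Lemmas

A *policy* is a measurable map from noise arrays to $[q]^n$ whose $i$th coordinate $X_i$ depends only on $g_1,\dots,g_i$. If $X$ and $X'$ are policies, so are $X\vee X'$ and $X\wedge X'$. The first lemma is the identity of [17] in the form that we need.

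**Lemma 6.1.** *(a) For every $H:[q]^n\to\mathbb R$ and every policy $X$,*
$$\mathbb E_g\Big[H(X)+\sum_ig_i(X_i)\Big]\le\log\sum_xe^{H(x)}.$$
*(b) For every law $\nu$ on $[q]^n$, there is a policy $X$ with law $\nu$ and $\mathbb E_g\sum_ig_i(X_i)=\mathrm{Ent}(\nu)$.*

Define the *value* of a policy by
$$F_y(X)=\mathbb E_g\Big[\log Q_\phi(X,y)+\sum_ig_i(X_i)\Big].$$

**Lemma 6.2.** *For fixed $y$ and a fixed seed, $\widehat X$ is a policy. For fixed $\phi$, its coordinate $\widehat X_i$ depends on $y$ only through $y_{i,R}$. For every $y$ and every policy $X$,*
$$\mathbb E_{\rm seed}F_y(\widehat X)\ge F_y(X)-\frac{2mM}{\sqrt R}.$$

The last lemma shows that the working model approximates every BTL model.

**Lemma 6.3.** *Let $n\ge q$, and let $P$ be the law of $(z,y)$ under the model of Section 2. The vector $\phi$ in (1) belongs to $\Phi$ and satisfies*
$$D(P\|Q_\phi)\le q\log(n+1)+\frac{5m}b .$$

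The three lemmas are proved in Section 9.

### 6.3 Proof of Proposition 6.1

Write $D=D(P\|Q_\phi)$ and $E_0=\mathbb E\log P(y)$. For each $y$, let $X^*$ be the policy that Lemma 6.1(b) provides for $P(\cdot\mid y)$. We couple $X^*$ and $\widehat X$ by evaluating them at the same noise array. By Lemma 6.1(b),
$$\mathbb EF_y(X^*)=\mathbb E\log Q_\phi(z,y)-\mathbb E\log P(z\mid y)=E_0-D.$$
Lemma 6.2 then gives
$$\mathbb E\big[F_y(\widehat X)+F_y(X^*)\big]\ge2E_0-B,\qquad B=2D+\frac{2mM}{\sqrt R}.\tag{8}$$

Next we tilt the prior. For $h\in\mathbb R$, let
$$\sigma(x)=\frac1q\sum_i\Big(x_i-\frac{q+1}2\Big),\qquad Z_h(y)=\sum_xQ_\phi(x,y)e^{h\sigma(x)}.$$
Summing over $y$ removes the likelihood. Hence, by Hoeffding's lemma,
$$\sum_yZ_h(y)=q^{-n}\sum_xe^{h\sigma(x)}\le e^{nh^2/8}.$$
By Jensen's inequality,
$$\mathbb E\log Z_h(y)=E_0+\mathbb E\log\frac{Z_h(y)}{P(y)}\le E_0+\frac{nh^2}8.\tag{9}$$

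Fix $y$ and the seed, and consider the policies $X^+=\widehat X\vee X^*$ and $X^-=\widehat X\wedge X^*$. For each $i$, the pair $(X_i^+,X_i^-)$ is a rearrangement of $(\widehat X_i,X_i^*)$. So the terms $f_i$ and $g_i$ have the same total for the two pairs of policies. For $\alpha,\alpha',\beta,\beta'\in\{0,1\}$, we have
$$(\alpha\vee\alpha')(\beta\vee\beta')+(\alpha\wedge\alpha')(\beta\wedge\beta')\ge\alpha\beta+\alpha'\beta'.$$
Since $J\ge0$, formula (2) yields
$$F_y(X^+)+F_y(X^-)\ge F_y(\widehat X)+F_y(X^*).\tag{10}$$

Let $h>0$. Lemma 6.1(a), applied to $\log Q_\phi(\cdot,y)\pm h\sigma$, gives
$$F_y(X^+)+h\,\mathbb E_g\sigma(X^+)\le\log Z_h(y),\qquad F_y(X^-)-h\,\mathbb E_g\sigma(X^-)\le\log Z_{-h}(y).$$
Note that $\sigma(X^+)-\sigma(X^-)=q^{-1}\sum_i|\widehat X_i-X_i^*|$. Add the two inequalities, average over $y$ and the seed, and use (8)–(10). We obtain
$$\frac hq\sum_i\mathbb E|\widehat X_i-X_i^*|\le\frac{nh^2}4+B.$$
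The choice $h=2\sqrt{B/n}$ completes the proof. ∎

### 6.4 Proofs of Theorems 3.1, 3.2 and 3.3

*Proof of Theorem 3.1.* Condition (4) implies $n\ge q$. By Lemma 6.3 and (4),
$$\frac2n\Big(D(P\|Q_\phi)+\frac{mM}{\sqrt R}\Big)\le\frac2b+\frac{5d}b+\frac{2d\log b}{b^2}\le\frac{8d}b=8\epsilon^4.\tag{11}$$
Take the coupling of Proposition 6.1. Draw $r'$ from the conditional law of $r^*$ given $y$ and $z=X^*$. Then $r'$ is a posterior draw, and $|X_i^*/q-r_i'/n|\le1/q\le\epsilon^2/4$. The total error is at most $(\sqrt8+\frac14)\epsilon^2\le4\epsilon^2$. ∎

*Proof of Theorem 3.2.* Couple one output $X$ with a posterior draw $r'$. Call $i$ *bad* if $|X_i/q-r_i'/n|>2\epsilon$. By Markov's inequality, the expected number of bad players is at most $2\epsilon n$.

If $i$ is not bad and $|r_i'-k|>2\epsilon n$, then $X_i/q\le k/n$ exactly when $r_i'\le k$. Since $\epsilon n\ge1$,
$$\sum_i\mathbb E\big|\mathbb I\{X_i/q\le k/n\}-\mathbb I\{r_i'\le k\}\big|\le2\epsilon n+4\epsilon n+1\le7\epsilon n.\tag{12}$$
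If neither $i$ nor $j$ is bad and $|r_i'-r_j'|>4\epsilon n$, then $\chi(X_i-X_j)=\mathbb I\{r_i'>r_j'\}$. Hence
$$\sum_{i\ne j}\mathbb E\big|\chi(X_i-X_j)-\mathbb I\{r_i'>r_j'\}\big|\le4\epsilon n^2+8\epsilon n^2=12\epsilon n^2.$$

Let $p_i=\mathbb P(r_i^*\le k\mid y)$ and $p_{ij}=\mathbb P(r_i^*>r_j^*\mid y)$. Given $y$, each of $\widehat p_i$ and $\widehat p_{ij}$ has standard deviation at most $1/(2\sqrt b)\le\epsilon$. Conditional Jensen's inequality therefore gives
$$\sum_i\mathbb E|\widehat p_i-p_i|\le8\epsilon n,\qquad\sum_{i\ne j}\mathbb E|\widehat p_{ij}-p_{ij}|\le13\epsilon n^2.$$
The posterior expected losses of a ranking $r$ are
$$1-\frac1k\sum_{i:\,r_i\le k}p_i\qquad\text{and}\qquad\frac1{n^2}\sum_{i,j:\,r_i<r_j}p_{ij}.\tag{13}$$
Minimizing them with $\widehat p$ in place of $p$ loses at most $k^{-1}\sum_i|\widehat p_i-p_i|$ and $n^{-2}\sum_{i\ne j}|\widehat p_{ij}-p_{ij}|$, respectively. This proves the risk bounds.

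It remains to bound the running time. The scores $\widehat p_i$ take at most $b+1$ values, so they can be sorted in linear time. For the full ranking, call $(X_i^{(1)},\dots,X_i^{(b)})$ the *type* of $i$. Then $\widehat p_{ij}$ depends only on the two types, and equals $1/2$ when they agree.

We claim that some minimizer lists each type consecutively. Start from any minimizer and treat the types one at a time, keeping the relative order of the other players fixed. The cost of pairs within the current type is constant. The cost of each member against the other players is one and the same function of the gap in which it is inserted. So all members can be moved to a best gap. This function is affine along a block of a type already treated, so the best gap can be chosen without splitting such a block. This proves the claim. It now suffices to count the types and compare at most $(q^b)!$ orders. ∎

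*Proof of Theorem 3.3.* Let $\widetilde p_i=\mathbb P(\widehat X_i/q\le k/n\mid y)$ for the sampler of Theorem 3.1. By (12), $\sum_i\mathbb E|\widetilde p_i-p_i|\le7\epsilon n$. By Lemma 6.2, $\widetilde p_i$ is a function of $y_{i,t}$. Thus
$$\mathbb E\big|p_i-\mathbb E(p_i\mid y_{i,t})\big|\le\mathbb E|p_i-\widetilde p_i|+\mathbb E\big|\mathbb E(\widetilde p_i-p_i\mid y_{i,t})\big|\le2\,\mathbb E|p_i-\widetilde p_i|.$$
Summing over $i$ gives the result. ∎

## 7 Analysis for Unknown Skills

In this section and the next, let $U_i=(r_i^*-\xi_i)/n$, where the $\xi_i$ are independent and uniform on $(0,1)$. Then $r_i^*=\lceil nU_i\rceil$, and $i$ beats $j$ with probability $W(U_i,U_j)$, where $W$ is defined in Section 5. Comparing sampling with and without replacement shows that
$$\text{any } v \text{ of the } U_i \text{ are within } v^2/n \text{ of independent uniforms in total variation.}\tag{14}$$

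For a game between players 1 and 2, let $\omega(a,a')=\mathbb P(z_1=a,\ z_2=a',\ 1\text{ wins})$.

**Lemma 7.1.** *Fix $b$. If $\ell\to\infty$ and $n/\ell^4\to\infty$, then $\mathbb E\sum_{a,a'}|\widehat\omega(a,a')-\omega(a,a')|\to0$, uniformly over $\theta^*$ and the design.*

*Proof.* By (14), we may assume that the marks of the $2\ell(\ell+1)$ players involved are independent. Let $\beta(v)=\int_0^1W(v,v')\,dv'$, which is nonincreasing. Consider a center with mark $U$, score $B$ and tie-breaking variable $\zeta$. Given $U$, the variable $\ell B$ is Binomial$(\ell,\beta(U))$. Hence $\mathbb E|B-\beta(U)|\le1/(2\sqrt\ell)$.

Let $B^\circ$ be an independent copy of $B$, and put
$$\widetilde U=\mathbb P(B^\circ>B\mid B)+\zeta\,\mathbb P(B^\circ=B\mid B).$$
Then $\widetilde U$ is uniform, and both $B$ and $\beta(\widetilde U)$ are nonincreasing functions of $\widetilde U$. The monotone coupling of two laws on the line minimizes the expected distance. So $\mathbb E|B-\beta(\widetilde U)|\le\mathbb E|B-\beta(U)|$, and therefore $\mathbb E|\beta(U)-\beta(\widetilde U)|\le\ell^{-1/2}$.

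The other center of the same double star gives an independent copy $(U',\widetilde U')$ of $(U,\widetilde U)$. Since $W$ is monotone in its first argument,
$$\int_0^1|W(v_1,v')-W(v_2,v')|\,dv'=|\beta(v_1)-\beta(v_2)|.$$
We also have $W(v,v')=1-W(v',v)$. Changing one argument at a time gives
$$\mathbb E|W(U,U')-W(\widetilde U,\widetilde U')|\le2\ell^{-1/2}.\tag{15}$$

The centers are sorted in increasing order of $\widetilde U$, and these $2\ell$ variables are independent uniforms. By the Glivenko–Cantelli theorem, the expected fraction of centers whose label differs from $\lceil q\widetilde U\rceil$ tends to zero, at a rate free of $\theta^*$. After replacing the labels by $\lceil q\widetilde U\rceil$, the statistic $\widehat\omega(a,a')$ is an average of $\ell$ independent bounded terms with mean
$$\mathbb E\big[W(U,U')\,\mathbb I\{\lceil q\widetilde U\rceil=a,\ \lceil q\widetilde U'\rceil=a'\}\big].$$
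By (15), this mean is within $2\ell^{-1/2}$ of the integral of $W$ over $(\frac{a-1}q,\frac aq]\times(\frac{a'-1}q,\frac{a'}q]$. That integral equals $\omega(a,a')+O(q/n)$, by (14) and the bound $\mathbb P(z_1\ne\lceil qU_1\rceil)\le q/n$. ∎

*Proof of Theorem 4.1.* Let $P$ be the law of $(z,y)$, and define
$$\mathcal C(\phi)=-2\sum_{a,a'}\omega(a,a')\log\psi(\phi_a-\phi_{a'}).$$
Then $D(P\|Q_\phi)-m\,\mathcal C(\phi)$ does not depend on $\phi$. So a minimizer $\phi^\circ$ of $\mathcal C$ over $\Phi$ also satisfies (11).

For $a<q$, we have $\omega(a,q)+\omega(q,a)=\mathbb P(z_1=a,z_2=q)\ge1/(4q^2)$. Also $(-\log\psi)''=\psi'\ge\psi'(M)$ on $[-M,M]$, and $\phi_q=0$ on $\Phi$. Thus $\mathcal C$ is strongly convex on $\Phi$, with a modulus depending only on $b$.

Rounding $\phi^\circ$ down to the grid in (5) changes $\mathcal C$ by at most $M/\ell$. Since $0\le-\log\psi\le M+1$ on $[-M,M]$,
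$$\mathcal C(\widehat\phi)-\mathcal C(\phi^\circ)\le\frac M\ell+4(M+1)\sum_{a,a'}|\widehat\omega(a,a')-\omega(a,a')|.$$
By Lemma 7.1 and strong convexity, we can choose $\ell$ and $n_0\ge\ell$, depending only on $b$, so that $\mathbb E\|\widehat\phi-\phi^\circ\|_\infty\le1/b$ for all $n\ge n_0$.

Condition on the tie-breaking variables. Then $\widehat\phi$ is a function of $y$ with at most $(\ell+1)^q$ values. Let $P^\phi$ be $P$ conditioned on $\widehat\phi=\phi$. On this event, the law of $z$ given $y$ is the same under $P^\phi$ and $P$. Moreover,
$$\begin{aligned}\sum_\phi\mathbb P(\widehat\phi=\phi)\,D(P^\phi\|Q_\phi)&=\mathrm{Ent}(\widehat\phi)+\mathbb E\log\frac{P(z,y)}{Q_{\widehat\phi}(z,y)}\\
&\le q\log(\ell+1)+D(P\|Q_{\phi^\circ})+2m\,\mathbb E\|\widehat\phi-\phi^\circ\|_\infty,\end{aligned}$$
because $\log\psi$ is 1-Lipschitz.

Apply Proposition 6.1 to each pair $(P^\phi,Q_\phi)$. Average over $\phi$ and the tie-breaking variables, using concavity of the square root. Compared with (11), the quantity under the root increases by at most $2/b+2d/b\le4\epsilon^4$. As in the proof of Theorem 3.1, the error of the sampler is at most $(\sqrt{12}+\frac14)\epsilon^2\le4\epsilon^2$.

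Theorem 3.2 now applies, with fresh tie-breaking in each run. The cost of computing (5) depends only on $b$. ∎

## 8 Analysis for the Erdős–Rényi Graph

Write $p_i=\mathbb P(r_i^*\le k\mid A,y)$. All $o(1)$ terms below are for fixed $t$, and are uniform in $\theta^*$ and $k\ge\alpha_0n$. We use the standard fact that the depth-$t$ neighborhoods of two fixed vertices of $A$ converge in total variation to two independent Poisson$(\lambda)$ trees of depth $t$.

*Proof of Theorem 5.1.* Take $d=L(\lambda+1)$ and $b=\lfloor t^{1/6}\rfloor$. Condition (4) holds with probability $1-o(1)$. Applying Theorem 3.3 conditionally on $A$ gives
$$\frac1n\sum_i\mathbb E\big|p_i-\mathbb P(r_i^*\le k\mid A,y_{i,t})\big|\le\epsilon_t+o(1).$$

Fix $A$, and suppose that the edges contributing to $y_{i,t}$ form a tree with $v$ vertices. If the marks on this tree were independent, then $s_i^t$ would be exactly the conditional probability of $\{U_i\le k/n\}=\{r_i^*\le k\}$ given $y_{i,t}$.

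Let $\pi$ be the true joint law of the indicator of this event and $y_{i,t}$. Let $\pi'$ be their joint law under independent marks. Since $(1-s_i^t)\pi'(1,\cdot)=s_i^t\pi'(0,\cdot)$,
$$\mathbb E\Big[\big|\mathbb P(r_i^*\le k\mid A,y_{i,t})-s_i^t\big|\ \Big|\ A\Big]=\sum_{y_{i,t}}\big|(1-s_i^t)(\pi-\pi')(1,y_{i,t})-s_i^t(\pi-\pi')(0,y_{i,t})\big|\le\frac{2v^2}n$$
by (14). With probability $1-o(1)$, the neighborhood is a tree with $v\le n^{1/4}$. This proves (7).

By (13), the excess average risk of $\widehat r^{\,t}$ is at most $k^{-1}\sum_i\mathbb E|s_i^t-p_i|$. By symmetry, its risk is the same for every $r^*$. This proves the second claim. ∎

*Proof of Theorem 5.2.* Let $\mathcal R(\theta^*)$ be the optimal average risk when $\theta^*$ is known. For numbers $a_1,\dots,a_n\in[0,1]$, the mean of the $k$ largest equals
$$\min_{0\le c\le1}\Big\{c+\frac1k\sum_i(a_i-c)_+\Big\}.$$
So (13) and (7) give
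$$\Big|\mathcal R(\theta^*)-1+\mathbb E\min_{0\le c\le1}\Big\{c+\frac1k\sum_i(s_i^t-c)_+\Big\}\Big|\le\frac{\epsilon_t}{\alpha_0}+o(1).$$

By the convergence of neighborhoods and (14), the pair $(s_1^t,s_2^t)$ is within $o(1)$ in total variation of two independent copies of $S_t$. Hence, for each $c$,
$$\frac1n\sum_i(s_i^t-c)_+-\mathbb E(S_t-c)_+\to0\quad\text{in }L^2.$$
Both terms are 1-Lipschitz in $c$, so the supremum of the absolute difference over $c\in[0,1]$ also tends to zero in mean. Therefore
$$|\mathcal R(\theta^*)-\rho_t(\theta^*)|\le\epsilon_t/\alpha_0+o(1).\tag{16}$$

We next show that $\rho_t\to\rho_\infty$ uniformly. Fix $n$, $k$ and $\theta^*$. Repeat each entry of $\theta^*$ exactly $N$ times, and replace $(n,k,p)$ by $(Nn,Nk,\lambda/(Nn))$. This changes neither $W$ nor $k/n$, so every $\rho_t$ is unchanged. Apply (16) at depths $t$ and $t'$ and let $N\to\infty$. We get $|\rho_t-\rho_{t'}|\le(\epsilon_t+\epsilon_{t'})/\alpha_0$. Since $S_{t'}\to S_\infty$ in $L^1$, it follows that $|\rho_t-\rho_\infty|\le\epsilon_t/\alpha_0$.

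As $t$ is arbitrary, (16) now yields
$$\sup_{\theta^*}|\mathcal R(\theta^*)-\rho_\infty(\theta^*)|\to0.$$
This proves the lower bound.

For the upper bound, fix $b$ and take $\ell$ from Theorem 4.1. The number of components of $A$ isomorphic to any fixed tree is of order $n$ with high probability [13]. So with probability $1-o(1)$, the design is $\ell$-calibrated and satisfies (4) with $d=L(\lambda+1)$. Apply the procedure of Theorem 4.1 after a random relabeling. Its risk at every $(\theta^*,r^*)$ is at most
$$\mathcal R(\theta^*)+\frac8{\alpha_0}\Big(\frac db\Big)^{1/4}+o(1).$$
Letting $b\to\infty$ slowly enough completes the proof. ∎

## 9 Proofs of Technical Lemmas

*Proof of Lemma 6.1.* We use the classical Gumbel-max property. For a probability vector $\pi$ on $[q]$, the maximum of $\log\pi(a)+g_i(a)$ over $a$ has mean zero, and the maximizer has law $\pi$.

For (a), let $\nu\propto e^H$. Then
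$$H(X)-\log\sum_xe^{H(x)}+\sum_ig_i(X_i)=\sum_i\big[\log\nu(X_i\mid X_1,\dots,X_{i-1})+g_i(X_i)\big].$$
Given $g_1,\dots,g_{i-1}$, the values $X_1,\dots,X_{i-1}$ are fixed. The $i$th term is at most its maximum over the possible values of $X_i$, and this maximum has conditional mean zero.

For (b), let $X_i$ maximize $\log\nu(a\mid X_1,\dots,X_{i-1})+g_i(a)$ over $a$. Then $X$ has law $\nu$, and $\mathbb Eg_i(X_i)=-\mathbb E\log\nu(X_i\mid X_1,\dots,X_{i-1})$. Summing over $i$ gives the entropy. ∎

*Proof of Lemma 6.2.* Induction on $t$ shows that $u_i^t(g)$ depends only on

- the entries $g_1,\dots,g_i$ of its argument,
- the parts of the seed from rounds before $t$, and
- the functions $f_j$ of players within distance $t$ of $i$.

Since $T\le R-1$, the first two claims follow.

*Relaxation.* Let $u=(u_1,\dots,u_n)$, where $u_i$ is a $\mathcal U$-valued function of $g_1,\dots,g_i$. Define
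$$G(u)=c_0+\mathbb E_g\Big[\sum_i(f_i+g_i)[u_i]+\sum_{\text{games }\{i,j\}}\sum_{s,s'}J(s,s')\min\{u_i(s),u_j(s')\}\Big].$$
The rounded policy $X_i=\max\{s:u_i(s)\ge\tau\}$ satisfies $\mathbb I\{X_i\ge s\}=\mathbb I\{u_i(s)\ge\tau\}$. By (2), its value averaged over $\tau$ is $G(u)$. Hence
$$\mathbb E_{\rm seed}F_y(\widehat X)=\frac1R\sum_{t=0}^{R-1}\mathbb E_{\rm seed}G(u^t).\tag{17}$$
For the policy $X$ in the statement, put $\bar u_i(s)=\mathbb I\{X_i\ge s\}$, so that $G(\bar u)=F_y(X)$.

*Linearization.* For all real $\alpha,\beta,\alpha',\beta'$,
$$\min(\alpha',\beta')\le\min(\alpha,\beta)+\chi(\beta-\alpha)(\alpha'-\alpha)+\chi(\alpha-\beta)(\beta'-\beta).$$
Since $J$ is symmetric and nonnegative, this gives
$$G(\bar u)-G(u^t)\le\sum_i\mathbb E_g\Big[(f_i+g_i)[\bar u_i]-(f_i+g_i)[u_i^t]+\sum_{\text{games }\{i,j\}\text{ of }i}\Gamma(u_i^t,u_j^t)\cdot(\bar u_i-u_i^t)\Big].$$

Condition on $g_1,\dots,g_i$ and on the seed from rounds before $t$. Then the vectors $\bar u_i$ and $u_i^t$, and the functions $u_j^t(\cdot)$, are fixed. The array $(g_1,\dots,g_i,g^t_{i+1},\dots,g^t_n)$ has the same conditional law as $g$, and $j(i,t)$ is the opponent in an independent uniform game of $i$. So $d_i\gamma_i^t$ has the same conditional mean as the sum of $\Gamma(u_i^t,u_j^t)$ over the games of $i$.

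Players with $d_i=0$ contribute a nonpositive term, by the definition of $u_i^0$. For the others, put $\ell_i(u)=(f_i+g_i)[u]/d_i$. We obtain
$$G(\bar u)-\mathbb E_{\rm seed}G(u^t)\le\sum_{i:\,d_i\ge1}d_i\,\mathbb E\big[\ell_i(\bar u_i)-\ell_i(u_i^t)+\gamma_i^t\cdot(\bar u_i-u_i^t)\big].\tag{18}$$

*Summation over rounds.* Fix $i$, $g$ and the seed, and drop the index $i$. Optimality of $u^{t+1}$ in (3) over the convex set $\mathcal U$ implies
$$\ell(\bar u)-\ell(u^{t+1})+\gamma^t\cdot(\bar u-u^{t+1})\le\frac{\sqrt R}2\Big(\|\bar u-u^t\|_w^2-\|\bar u-u^{t+1}\|_w^2-\|u^{t+1}-u^t\|_w^2\Big).$$
Since $0\le\gamma^t(s)\le w(s)$ and $\sum_sw(s)\le M$,
$$\gamma^t\cdot(u^{t+1}-u^t)\le\frac{\sqrt R}2\|u^{t+1}-u^t\|_w^2+\frac M{2\sqrt R}.$$
Add these two inequalities and sum over $t$. Using $\|\bar u-u^0\|_w^2\le M$ and $\ell(u^R)\le\ell(u^0)$, we get
$$\sum_{t=0}^{R-1}\big[\ell(\bar u)-\ell(u^t)+\gamma^t\cdot(\bar u-u^t)\big]\le M\sqrt R.$$
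Together with (17), (18) and $\sum_id_i=2m$, this proves the lemma. ∎

*Proof of Lemma 6.3.* Let $\vartheta_r=\mathrm{Leb}(\Omega\cap[\theta_n^*,\theta_r^*])$ for $r\in[n]$. This sequence is nonincreasing, takes values in $[0,M]$ and ends at $0$. Since $\phi_a=\vartheta_{\lfloor an/q\rfloor}$, we have $\phi\in\Phi$.

The vector $z$ is uniform among the vectors with prescribed class sizes, and these sizes differ by at most one. Such sizes maximize the multinomial coefficient, and there are at most $(n+1)^q$ possible lists of sizes. Hence the divergence of the law of $z$ from the uniform law on $[q]^n$ is at most $q\log(n+1)$. By the chain rule and convexity of the divergence,
$$D(P\|Q_\phi)\le q\log(n+1)+m\,\mathbb ED\big(\psi(\theta^*_{r_1^*}-\theta^*_{r_2^*})\,\big\|\,\psi(\phi_{z_1}-\phi_{z_2})\big).\tag{19}$$

Each class has probability at most $2/q$, and the oscillations of $\vartheta$ over the classes sum to at most $M$. So $\mathbb E|\phi_{z_1}-\vartheta_{r_1^*}|\le2M/q$. For every $\pi\in[0,1]$, the map $\beta\mapsto D(\pi\|\psi(\beta))$ is 1-Lipschitz. Thus, replacing $\phi_{z_i}$ by $\vartheta_{r_i^*}$ changes the expectation in (19) by at most $4M/q\le3/b$.

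Now fix ranks $r<r'$, and put $\alpha=\theta_r^*-\theta_{r'}^*$ and $\beta=\vartheta_r-\vartheta_{r'}$. Then $0\le\beta\le\alpha$, so
$$D(\psi(\alpha)\|\psi(\beta))\le D(1\|\psi(\beta))\le e^{-\beta}\le1.$$
Suppose that $[r,r']$ contains one of the indices $\lceil cn/b\rceil$. If $\beta\ge\log b$, the divergence is at most $1/b$. If $\beta<\log b$, then both $\theta_r^*$ and $\theta_{r'}^*$ lie within $\log b$ of $\theta^*_{\lceil cn/b\rceil}$. In that case $[\theta^*_{r'},\theta^*_r]\subset\Omega$, so $\alpha=\beta$ and the divergence is zero.

Finally, any run of consecutive ranks that avoids these indices has at most $n/b$ elements. So the interval between $r_1^*$ and $r_2^*$ avoids them with probability at most $1/b$. The expectation in (19) is therefore at most $3/b+1/b+1/b=5/b$. ∎
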